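\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Counting parities in quadratic progressions]
{Counting partition values of each parity in quadratic progressions}
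\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ono and Swaminathan proved, for square-free $D\equiv23\pmod{24}$, that
$p\!\left(\frac{Dm^2+1}{24}\right)$ takes each parity for infinitely many $m$
prime to $6$. We show that each parity occurs for $\gg_D\sqrt X/\log X$
integers $m\leq X$, and we remove the hypothesis that $D$ is square-free. For
every square-free $D$, we also show that an even value occurs for some
$m\ll h(-D)$. Analogous results hold modulo $3$, and modulo every prime $\ell$
with $\leg{-D}{\ell}=1$. The proofs use a meromorphic modular form of weight
$4$ whose Lambert coefficients give the partition values exactly. The main new
ingredient limits how well a dilation $u(q^r)$ of a modular function in
characteristic $\ell$ can be approximated by modular functions of fixed level.
It applies at every level, and it shows that the propagation hypothesis in the
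Ono--Swaminathan theorem on general Borcherds products always holds.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The partition function $p(n)$ counts the nonincreasing sequences of positive
integers with sum $n$. Ramanujan's congruences assert that $p(n)$ is divisible
by $\ell\in\{5,7,11\}$ whenever $24n-1$ is. Modulo $2$ and $3$, no such
regularity is expected. Parkin and Shanks \cite{PS} conjectured that each parity
has density $1/2$. Toward this, L.~Wang \cite{LWang} recently improved on
\cite{BGS} and on Zheng's appendix to \cite{OS} by showing that each parity
occurs for $\gg X^{3/4}/(\log X\log\log X)$ integers $n\leq X$.

Less is known when $n$ is confined to the values of a polynomial. Ono
\cite{Ono96} and Radu \cite{Radu12} proved that both parities occur infinitely
often in every arithmetic progression. In degree $2$, Ono \cite{Ono10} proposed
the sequences
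\[
 A_D(m):=p\!\left(\frac{Dm^2+1}{24}\right),\qquad m\geq1,\quad (m,6)=1,
\]
where $D\equiv23\pmod{24}$ is positive. Following \cite{OS}, we call these $m$
\emph{admissible}, and we write $m_{\mathrm{odd}}$ and $m_{\mathrm{even}}$ for
the least ones giving an odd and an even value. For square-free $D$, Ono and
Swaminathan \cite[Theorem~1]{OS} proved that both parities occur infinitely
often, with
\begin{equation}\label{eq:OS}
 m_{\mathrm{odd}}\leq12h(-D)+2,\qquad
 m_{\mathrm{even}}\leq\bigl(12h(-D)+2\bigr)
 \prod_{\substack{r\mid D\\ r\text{ prime}}}(r+1).
\end{equation}
Here $h(-D)$ is the class number of $\Q(\sqrt{-D})$. Ono
\cite[Theorems~1 and~6]{Ono26} has since obtained $m_{\mathrm{odd}}\leq h(-D)$,
as well as $m_{\mathrm{even}}\leq2h(-D)+1$ for prime $D$. The latter bound
extends to composite square-free $D$ unless two leading terms cancel, as they do
for $D=95$. In that case he relies on \eqref{eq:OS}, where the product exceeds
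$D$.

These theorems do not say how often each parity occurs for a given $D$, and we
know of no earlier lower bound that grows like a power. Our first result gives
one, for every $D$. It also removes the product from \eqref{eq:OS} in all cases.

\begin{theorem}\label{thm:main}
Let $D\equiv23\pmod{24}$ be a positive integer, not necessarily square-free. As
$X\to\infty$, we have
\begin{align*}
 \#\{m\leq X:(m,6)=1,\ A_D(m)\text{ is odd}\}&\gg_D\frac{\sqrt X}{\log X},\\
 \#\{m\leq X:(m,6)=1,\ A_D(m)\text{ is even}\}&\gg_D\frac{\sqrt X}{\log X}.
\end{align*}
If $D$ is square-free, then $m_{\mathrm{even}}\leq420h(-D)+35$.
\end{theorem}

The argument of \cite{OS} starts from a congruence modulo $4$ between the
partition generating function and a mock theta function, and so it is tied to
the prime $2$. Ours needs only that the Kronecker symbol $\leg{-D}{\ell}$ equals
$1$. Since $-D\equiv1\pmod{24}$, this always holds for $\ell=2$ and for
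$\ell=3$.

\begin{theorem}\label{thm:split}
Let $D\equiv23\pmod{24}$ be positive, and let $\ell$ be a prime with
$\leg{-D}{\ell}=1$.
\begin{enumerate}
\item For every periodic sequence of integers $c(m)$, as $X\to\infty$ we have
\[
 \#\{m\leq X:(m,6\ell)=1,\ A_D(m)\not\equiv c(m)\!\!\pmod\ell\}
 \gg_{D,\ell,c}\frac{\sqrt X}{\log X}.
\]
\item If $D$ is square-free and $\ell\neq5$, then $A_D(m)$ takes at least two
values modulo $\ell$ on the integers $m\leq420h(-D)+35$ that are prime to
$6\ell$. For $\ell=5$, the same holds with the bound $1008h(-D)+63$.
\end{enumerate}
\end{theorem}

\noindent Some condition on $\ell$ is needed, because Ramanujan's congruences
give $\ell\mid A_D(m)$ for all $m$ when $\ell\in\{5,7,11\}$ divides $D$. For
arithmetic progressions, the absence of congruences under the corresponding
condition is due to Radu \cite{Radu12,Radu13}.

Our starting point is an exact identity. For square-free $D$, the Lambert series
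\begin{equation}\label{eq:intro-lambert}
 \Phi_D=\sum_{\substack{m\geq1\\(m,6)=1}}\leg{12}{m}m^3A_D(m)
 \sum_{n\geq1}\leg{-D}{n}n\,q^{mn}
\end{equation}
is a meromorphic modular form of weight $4$ on $\Gamma_0(6)$, with double poles
at CM points of discriminant $-D$. It is a level $6$ version of the sums over
quadratic forms studied by Bengoechea \cite{Ben}, and
\eqref{eq:intro-lambert} is closely related to the Bruinier--Ono formula for
$p(n)$ as a trace of CM values \cite{BO}. We derive it from Rademacher's series.
We then follow the idea of Ono and Swaminathan that a CM pole which stays apart
from the others after reduction prevents a form from vanishing. (CM points have
also been used to exclude congruences modulo odd primes by Rolen \cite{Rolen}
and W.~Wang \cite{WWang}.) This gives one value of each parity.

The main problem is to pass from one value to many. As in the work of Kohnen and
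Ono on class numbers \cite{KO}, we look for one index divisible by each large
prime $r$. Suppose that $\ell\mid A_D(rd)$ for all admissible $d<M$. Then a
combination of $\Phi_D|T_r$ and $\Phi_D$, which has level $6$ and $O(r)$ poles,
agrees modulo $\ell$ with the dilation $\Phi_D(r\tau)$ up to $q^M$. The
difference has level $6r$, and counting its poles there gives only $M\ll r^2$.
We obtain $M\ll r$ without passing to level $6r$. A modular function $u$ modulo
$\ell$ satisfies an equation $P(u(q),u(q^s))=0$, and so does each of its
dilations. For a suitable fixed prime $s$, this equation defines a curve of
genus at least $2$. A very good approximation to $u(q^r)$ of fixed level would
satisfy the equation exactly. It would therefore map a fixed modular curve to
this curve with a ramification index divisible by $r$, which the
Riemann--Hurwitz formula forbids.

Nothing in this argument is special to partitions. For a sequence $b$ and a
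completely multiplicative function $\kappa$ with $\kappa(1)=1$, put
\[
 \cL(b,\kappa):=\sum_{m\geq1}b(m)\sum_{n\geq1}\kappa(n)q^{mn}.
\]

\begin{theorem}\label{thm:general}
Let $\ell$ be a prime, and let $F$ be a meromorphic modular form of even weight
on $\Gamma_0(N)$, defined over $\Q_\ell$, whose expansion at $\infty$ lies in
$\Z_\ell[[q]]$. Suppose that $F\equiv\cL(b,\kappa)\pmod\ell$, where $b$ and
$\kappa$ take values in $\F_\ell$ and $b$ is not identically zero. Then there is
a constant $C$ such that, for every prime $r>C$, we have $b(rd)\neq0$ for some
$d\leq Cr$. Consequently, as $X\to\infty$,
\[
 \#\{m\leq X:b(m)\neq0\}\gg\frac{\sqrt X}{\log X}.
\]
\end{theorem}

Theorem~2 of \cite{OS} shows, under hypotheses labeled (G1)--(G3), that the
exponents of a generalized Borcherds product are not constant modulo $2$. To
conclude that both parities occur infinitely often, it assumes in addition that
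one occurrence forces infinitely many. The proof of that implication for $p(n)$
in \cite{Ono10} uses the nilpotence of Hecke algebras at small level. The next
corollary shows that the implication follows from (G1) and (G3) at every level.

\begin{corollary}\label{cor:general}
Let $N$ and $D$ be positive integers, and let $B(m)\in\Z$ be given for
$(m,N)=1$. Suppose that each of the series
\[
 \sum_{(m,N)=1}B(m)\sum_{(n,D)=1}q^{mn}
 \qquad\text{and}\qquad
 \sum_{(m,N)=1}\ \sum_{(n,D)=1}q^{mn}
\]
is congruent modulo $2$ to a meromorphic modular form of weight $2$ on
$\Gamma_0(ND)$, defined over $\Q_2$, with expansion in $\Z_2[[q]]$. Then any
parity taken by $B$ is taken at $\gg\sqrt X/\log X$ integers $m\leq X$.
\end{corollary}

\begin{remark}
One expects each parity to occur for half of the admissible $m$.
Theorem~\ref{thm:main} falls well short of this, and our method does not allow
$m$ to be confined to an arbitrary residue class. In Theorem~\ref{thm:general},
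however, both the exponent $1/2$ and the order of the bound $d\leq Cr$ are best
possible. To see this, take $\kappa(n)=0$ for $n>1$, and take $F$ to be the
discriminant function $\Delta\equiv\sum_{n\text{ odd}}q^{n^2}\pmod2$, where $n$
runs over positive integers.
\end{remark}

Section~\ref{sec:forms} constructs $\Phi_D$ and proves
\eqref{eq:intro-lambert}. Section~\ref{sec:reduction} treats reduction modulo
$\ell$ and shows that a CM pole survives. Section~\ref{sec:dilation} proves the
approximation bound for dilations. Theorems~\ref{thm:main} and~\ref{thm:split}
are deduced from Theorem~\ref{thm:general} in Section~\ref{sec:main-proof}.
Section~\ref{sec:general-proof}, which does not depend on
Sections~\ref{sec:forms} and~\ref{sec:main-proof}, proves
Theorem~\ref{thm:general} and Corollary~\ref{cor:general}.

\section{Quadratic forms, Rademacher's formula, and
\texorpdfstring{$p(n)$}{p(n)}}\label{sec:forms}

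Here we attach a form of weight $4$ to each positive $D\equiv23\pmod{24}$ and
compute its Fourier expansion. We write $e(z):=e^{2\pi iz}$ and $q:=e(\tau)$.
The operators $U_r$ and $V_r$ send $\sum a(n)q^n$ to $\sum a(rn)q^n$ and
$\sum a(n)q^{rn}$. In weight $k$, the Hecke operator at a prime $r$ not dividing
the level is $T_r=U_r+r^{k-1}V_r$.

\subsection{The forms of weight \texorpdfstring{$4$}{4}}

Let $\cQ_D$ be the set of all positive definite integral binary quadratic forms
$Q=[a,b,c]$, primitive or not, with $b^2-4ac=-D$ and $6\mid a$. For such a form
$b$ is prime to $6$, and we put
\[
 \epsilon(Q):=\leg{12}{b},\qquad \tau_Q:=\frac{-b+\sqrt{-D}}{2a}\in\mathbb H.
\]
We use the following facts from \cite[Section~I.1]{GKZ}. The group $\Gamma_0(6)$
acts on $\cQ_D$ with finitely many orbits, and it preserves $b$ modulo $12$. If
$D$ is square-free, then each of the four classes $b\equiv\pm1,\pm5\pmod{12}$
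contains $h(-D)$ orbits. The Atkin--Lehner involutions permute the orbits: $W_2$
negates $b$ modulo $4$ and fixes it modulo $3$, while $W_3$ does the reverse.
Define
\begin{equation}\label{eq:Phi}
 \Phi_D(\tau):=\frac1{4\pi^2}\sum_{Q\in\cQ_D}\frac{\epsilon(Q)}{Q(\tau,1)^2}.
\end{equation}
Each orbit contributes a Poincar\'e series of weight $4$, which converges
absolutely and locally uniformly away from the points $\tau_Q$ (compare
\cite{Ben}). Thus $\Phi_D$ transforms with weight $4$ under $\Gamma_0(6)$, its
poles in $\mathbb H$ are the points $\tau_Q$, and
\begin{equation}\label{eq:local}
 \Phi_D|W_2=\Phi_D|W_3=-\Phi_D,\qquad
 \lim_{\tau\to\tau_Q}(\tau-\tau_Q)^2\Phi_D(\tau)=-\frac{\epsilon(Q)}{4\pi^2D}.
\end{equation}

\subsection{The Fourier expansion}

The first coefficient of $\Phi_D$ turns out to be Rademacher's series for a
partition number.

\begin{lemma}\label{lem:fourier}
For $\operatorname{Im}\tau>\sqrt D/12$, we have
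$\Phi_D=\sum_{n\geq1}a_D(n)q^n$, where
\[
 a_D(1)=p\!\left(\frac{D+1}{24}\right),\qquad
 a_D(2n)=2a_D(n),\qquad a_D(3n)=3a_D(n).
\]
Moreover, $\Phi_D$ vanishes at every cusp.
\end{lemma}

\begin{proof}
Suppose that $\operatorname{Im}w>y>0$. Expanding in powers of $y^2$ and applying
the Lipschitz formula
$\sum_{j\in\Z}(w+j)^{-k}=\frac{(-2\pi i)^k}{(k-1)!}\sum_{n\geq1}n^{k-1}e(nw)$,
we obtain
\[
 \sum_{j\in\Z}\frac1{((w+j)^2+y^2)^2}
 =(2\pi)^4\sum_{n\geq1}n^3e(nw)
 \sum_{\nu\geq0}\frac{(\nu+1)(2\pi ny)^{2\nu}}{(2\nu+3)!}.
\]
With $z=2\pi ny$, the inner sum is $\sqrt{\pi/8}\,z^{-3/2}I_{3/2}(z)$, where
$I_{3/2}$ is the modified Bessel function. Now $Q(\tau,1)=a(w^2+y^2)$ with
$w=\tau+b/2a$ and $y=\sqrt D/2a$. Grouping the forms by $a$ and by $b$ modulo
$2a$ gives an expansion without constant term, in which
\begin{equation}\label{eq:coefficient}
 a_D(n)=\frac{\sqrt2\,\pi n^{3/2}}{D^{3/4}}
 \sum_{\substack{a>0\\6\mid a}}\frac{S_a(n)}{\sqrt a}\,
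 I_{3/2}\!\left(\frac{\pi n\sqrt D}{a}\right),\qquad
 S_a(n):=\!\!\sum_{\substack{b\bmod2a\\ b^2\equiv-D\ (4a)}}\!\!
 \leg{12}{b}e\!\left(\frac{nb}{2a}\right).
\end{equation}
The Atkin--Lehner involutions permute the cusps transitively, so $\Phi_D$
vanishes at all of them by \eqref{eq:local}.

Write $D=24n_0-1$. Rademacher's formula \cite{Rad} is
\[
 p(n_0)=\frac{2\pi}{D^{3/4}}\sum_{c\geq1}\frac{K_c(n_0)}{c}\,
 I_{3/2}\!\left(\frac{\pi\sqrt D}{6c}\right),
\]
and Selberg's expression for its exponential sums, proved in \cite{Whi}, is
\[
 K_c(n_0)=\sqrt{\frac c3}
 \sum_{\substack{j\bmod2c\\(3j^2+j)/2\equiv-n_0\ (c)}}
 (-1)^j\cos\frac{(6j+1)\pi}{6c}.
\]
The substitution $b=\pm(6j+1)$ turns this into
$K_c(n_0)=\sqrt{c/12}\,S_{6c}(1)$. Hence \eqref{eq:coefficient} gives
$a_D(1)=p(n_0)$.

Finally, let $r\in\{2,3\}$. Writing $b=2t+1$, the sum $S_a$ runs over the roots
$t$ of $t^2+t+6n_0$ modulo $a$. This polynomial has two simple roots modulo $r$,
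and $e(rnb/2a)$ depends only on $t$ modulo $a/r$. If $r^2\mid a$, then each root
modulo $a/r$ has exactly one lift, and so $S_a(rn)=S_{a/r}(n)$. If
$r^2\nmid a$, then each root has two lifts, on which $\leg{12}{b}$ takes
opposite values, and so $S_a(rn)=0$. Substituting in \eqref{eq:coefficient}
gives $a_D(rn)=ra_D(n)$.
\end{proof}

\subsection{Hecke relations}

The remaining coefficients are determined by the Hecke operators. The
computation is the usual one for Heegner divisors (compare \cite{GKZ}).

\begin{lemma}\label{lem:hecke}
For every prime $r\geq5$, we have
\[
 \Phi_D|T_r=\leg{12}{r}r^3\,\Phi_{Dr^2}+\leg{-D}{r}r\,\Phi_D
 +\leg{12}{r}\Phi_{D/r^2},
\]
where the last term is omitted unless $r^2\mid D$.
\end{lemma}

\begin{proof}
Let $M$ run over
$\left(\begin{smallmatrix}r&0\\0&1\end{smallmatrix}\right)$ and the matrices
$\left(\begin{smallmatrix}1&\beta\\0&r\end{smallmatrix}\right)$ with
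$0\leq\beta<r$. Then
\[
 \Phi_D|T_r=\frac{r^3}{4\pi^2}\sum_M\sum_{Q\in\cQ_D}
 \frac{\epsilon(Q)}{(Q\circ M)(\tau,1)^2}.
\]
The form $Q':=Q\circ M$ lies in $\cQ_{Dr^2}$. Its middle coefficient is
congruent to $rb$ modulo $12$, so $\epsilon(Q)=\leg{12}{r}\epsilon(Q')$. A given
$Q'\in\cQ_{Dr^2}$ arises once for each $M$ such that $Q'$ is integral on
$M^{-1}\Z^2$. These lattices are $\Z^2+\Z\xi/r$, where $\xi$ runs over primitive
vectors representing $\mathbb P^1(\F_r)$. Integrality means that $\xi$ lies in
the radical of $Q'$ modulo $r$ and that $r^2\mid Q'(\xi)$.

If $r\nmid Q'$, then the radical is a line, and the second condition follows
from the first because $r^2$ divides the discriminant. If $Q'=rQ''$, then the
conditions reduce to $r\mid Q''(\xi)$. This has $1+\leg{-D}{r}$ solutions when
$r\nmid Q''$, and $r+1$ solutions when $r\mid Q''$. In every case, $Q'$ arises
\[
 1+\leg{-D}{r}\mathbf 1_{r\mid Q'}+r\,\mathbf 1_{r^2\mid Q'}
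\]
times. These three terms give the three terms in the lemma.
\end{proof}

\subsection{The Lambert series}

Define the completely multiplicative functions
\[
 \psi(m):=\leg{12}{m}m^3,\qquad \kappa_D(n):=\leg{-D}{n}n.
\]
We interpret $\psi(m)A_D(m)$ as $0$ when $(m,6)>1$. We can now prove
\eqref{eq:intro-lambert}.

\begin{proposition}\label{prop:lambert}
If $D$ is square-free, then $\Phi_D=\cL(\psi A_D,\kappa_D)$. In particular,
$\Phi_D\in q\Z[[q]]$.
\end{proposition}

\begin{proof}
For admissible $m$, put $\Psi_m:=\psi(m)\Phi_{Dm^2}$. For a prime $r\geq5$,
Lemma~\ref{lem:hecke} reads
\[
 \Psi_m|T_r=
 \begin{cases}
  \Psi_{mr}+\kappa_D(r)\Psi_m,&r\nmid m,\\
  \Psi_{mr}+r^3\Psi_{m/r},&r\mid m.
 \end{cases}
\]
By induction, the recursion $T_{r^{e+1}}=T_{r^e}T_r-r^3T_{r^{e-1}}$ gives
$\Psi_m|T_{r^e}=\sum_{i=0}^e\kappa_D(r)^{e-i}\Psi_{mr^i}$ when $r\nmid m$.
Therefore, for $(n,6)=1$, we have
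$\Phi_D|T_n=\sum_{m\mid n}\kappa_D(n/m)\Psi_m$. Comparing coefficients of $q$
and using Lemma~\ref{lem:fourier}, we find that
\[
 a_D(n)=\sum_{m\mid n}\psi(m)A_D(m)\kappa_D(n/m).
\]
Replacing $n$ by $2n$ or $3n$ multiplies both sides by $2=\kappa_D(2)$ or
$3=\kappa_D(3)$. Hence the formula holds for all $n$.
\end{proof}

\section{Reduction modulo \texorpdfstring{$\ell$}{l} and CM poles}
\label{sec:reduction}

Fix a prime $\ell$ and an embedding $\Q_\ell\subset\C$. For even $k$, let
$\cM_k(N)$ be the set of meromorphic modular forms of weight $k$ on
$\Gamma_0(N)$ whose expansion at $\infty$ lies in $\Z_\ell[[q]]$. We allow
$\ell\mid N$. A bar denotes reduction modulo $\ell$, and $\ord$ denotes the
order in $q$.

\subsection{Degrees}\label{subsec:degrees}

Let $F$ be a meromorphic modular form of weight $k$ on $\Gamma(n)$, where
$n\geq3$. Let $\delta(F)$ be the number of its poles on $X(n)$, counted with
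multiplicity and including the cusps, divided by the degree of $X(n)\to X(1)$.
This does not depend on $n$. It is unchanged when $F$ is slashed by an element
of $\operatorname{GL}_2^+(\Q)$, since conjugate groups have the same covolume.
We have
\begin{equation}\label{eq:delta}
 \delta(F+G),\ \delta(FG)\leq\delta(F)+\delta(G),\qquad
 \delta(1/F)=\delta(F)+k/12,
\end{equation}
the last being the valence formula for $F\neq0$. A modular function $u$ on
$X_0(N)$ has degree $[\SL_2(\Z):\Gamma_0(N)]\,\delta(u)$.

The modular functions on $\Gamma_0(N)$ with coefficients in $\Q_\ell$ form the
field $\cF_N:=\Q_\ell(j(\tau),j(N\tau))$. It lies in the fraction field of
$\Z_\ell[[q]]$, on which the prime element $\ell$ defines a discrete valuation
with residue field $\F_\ell((q))$. Every subfield $\cF\subset\cF_N$ therefore
has a residue field $\bF\subset\F_\ell((q))$. The following standard fact will
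serve in place of Sturm's bound.

\begin{lemma}\label{lem:degree}
Let $\cF\supset\Q_\ell$ be a subfield of finite index in $\cF_N$ that contains
an element of $q^{-1}+\Z_\ell[[q]]$. Then $\bF$ is a function field in one
variable with constant field $\F_\ell$, and $\ord$ is the normalized valuation
of a place of degree one. If $u\in\cF$ has nonconstant reduction, then
\[
 |\ord\overline u|\leq[\bF:\F_\ell(\overline u)]\leq[\cF:\Q_\ell(u)].
\]
\end{lemma}

\begin{proof}
The field $\F_\ell$ is algebraically closed in $\F_\ell((q))$, so $\overline u$
is transcendental. A nontrivial linear relation over $\Q_\ell(u)$ among integral
elements of $\cF$ can be scaled so that its coefficients lie in $\Z_\ell[u]$ and
do not all lie in $\ell\Z_\ell[u]$. It then reduces to a nontrivial relation
over $\F_\ell(\overline u)$. This proves the second inequality. Applied to the
given element, it shows that $\bF$ is a function field, on which $\ord$ takes
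the value $-1$. The first inequality holds because the degree of a function is
its total number of zeros, and also of poles.
\end{proof}

\subsection{Operations on Lambert series}

For a prime $s$, let $\kappa^{(s)}$ be the completely multiplicative function
that vanishes at $s$ and agrees with $\kappa$ at the other primes. Directly from
the definition, we have
\begin{equation}\label{eq:UV}
 \cL(b,\kappa)\,|\,(1-\kappa(s)V_s)=\cL(b,\kappa^{(s)}),\qquad
 \cL(b,\kappa^{(s)})|U_s=\cL\bigl(b(s\,\cdot),\kappa^{(s)}\bigr).
\end{equation}
Also, $\ord\cL(b,\kappa)$ is the least $m$ with $b(m)\neq0$. To see that these
operations do not destroy a form, we use a meromorphic version of a lemma of
Mazur \cite[Lemma~II.5.9]{Mazur}.

\begin{lemma}\label{lem:mazur}
Let $s\nmid N\ell$ be prime, and let $F,G\in\cM_4(N)\cap q\Z[[q]]$. If
$G\equiv F|V_s\pmod\ell$, then $\overline F=\overline G=0$.
\end{lemma}

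\begin{proof}
We use the $q$-expansion principle in the form of
\cite[VII, Corollaire~3.12]{DR}. It says that if $H$ is a holomorphic form on
$\Gamma(n)$ with coefficients in $\Q(e(1/n))$, and if
$\gamma\in\Gamma_0(\ell^e)$ with $\ell^e\,\|\,n$, then the expansions of $H$ and
$H|\gamma$ have the same valuation at each prime above $\ell$. Here the
valuation of an expansion is the least valuation of a coefficient. It is
additive in products, so the statement extends to quotients of such forms, and
in particular to $H:=G-F|V_s$.

Choose
$\gamma=\left(\begin{smallmatrix}\alpha&\beta\\N&s\end{smallmatrix}\right)
\in\Gamma_0(N)$. Then $s\cdot\gamma\tau=\gamma'(\tau/s)$ with
$\gamma'=\left(\begin{smallmatrix}s\alpha&\beta\\N&1\end{smallmatrix}\right)
\in\Gamma_0(N)$, and so $H|\gamma=G(\tau)-s^{-4}F(\tau/s)$. Since this also
vanishes modulo $\ell$, we get
$\overline F(q)=s^4\overline G(q^s)=s^4\overline F(q^{s^2})$. As $F$ has no
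constant term, this forces $\overline F=0$, and hence $\overline G=0$.
\end{proof}

The next lemma will remove the square-free hypothesis.

\begin{lemma}\label{lem:multiples}
Let $F\in\cM_4(N)\cap q\Z[[q]]$ satisfy $\overline F=\cL(b,\kappa)\neq0$, and
let $f\geq1$ be prime to $N\ell$. Then there are a form
$F'\in\cM_4(Nf)\cap q\Z[[q]]$ and a completely multiplicative $\kappa'$ with
$\overline{F'}=\cL(b(f\,\cdot),\kappa')\neq0$.
\end{lemma}

\begin{proof}
By induction on the number of prime factors, we may assume that $f=s^e$ is a
prime power. Choose an integer $c\equiv s^{-3}\kappa(s)\pmod\ell$, and define
forms of level $N$ by
\[
 G_{-1}:=cF,\qquad G_0:=F,\qquad G_{i+1}:=G_i|T_s-s^3G_{i-1}.
\]
Then $(G_i-s^3G_{i-1}|V_s)|U_s=G_{i+1}-s^3G_i|V_s$. By \eqref{eq:UV}, the form
$F':=G_e-s^3G_{e-1}|V_s$ reduces to $\cL(b(s^e\,\cdot),\kappa^{(s)})$. If this
were zero, then Lemma~\ref{lem:mazur} would give
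$\overline G_e=\overline G_{e-1}=0$. Running the recursion backward would give
$\overline F=0$.
\end{proof}

\subsection{An isolated CM point}

For the rest of this section, assume that $D$ is square-free, that
$\leg{-D}{\ell}=1$, and that $s\nmid6\ell$ is prime. Let $\Sigma\subset X_0(6)$
be the finite set of points represented by $\tau_Q$ with $Q\in\cQ_{Ds^2}$. We
call such a point \emph{primitive} if $Q$ is primitive. The form
$[6,1,(Ds^2+1)/24]$ shows that primitive points exist. The remaining points of
$\Sigma$ are the poles of $\Phi_D$.

We work with an explicit coordinate, which lets us treat $\ell=2$ and $\ell=3$
along with the other primes. The curve $X_0(6)$ has no elliptic points, and it
has the Hauptmodul
\[
 x:=\frac{\eta(\tau)^5\eta(3\tau)}{\eta(2\tau)\eta(6\tau)^5}
 =q^{-1}-5+6q+\cdots\in\Z((q)).
\]
Its values at the cusps are $\infty,0,-8,-9$. We have $x\circ W_6=72/x$ and
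$j=Z(x)^3/Y(x)$, where
\[
 Z(x):=(x+12)(x^3+252x^2+3888x+15552),\qquad Y(x):=x^6(x+8)^2(x+9)^3
\]
(see \cite{Maier}, whose coordinate is $72/x$). Away from the cusps, the map $j$
is ramified only over $0$ and $1728$, with all indices equal to $3$ and $2$,
respectively. Comparing divisors and leading terms therefore gives
\begin{equation}\label{eq:derivative}
 \Bigl(x(x+8)(x+9)\frac{dj}{dx}\Bigr)^6=j^4(j-1728)^3\,Y(x).
\end{equation}
For $P\in\Sigma$, the number $x(P)$ is a root of the monic polynomial
$Z^3-j(P)Y$, and so it is an algebraic integer. Fix a valuation $v$ of
$\overline\Q$ with $v(\ell)=1$. Units and congruences below refer to $v$.

\begin{lemma}\label{lem:isolated}
There is a primitive point $P\in\Sigma$ such that $x(P)$ is not congruent to
$0$, $-8$, $-9$, or $x(P')$ for any other $P'\in\Sigma$.
\end{lemma}

\begin{proof}
The elliptic curves underlying $\Sigma$ have CM by orders of conductor $1$ or
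$s$ in $\Q(\sqrt{-D})$. Since $\ell$ splits and is prime to the conductors,
Deuring's theorems \cite[Chapter~13, Theorems~12 and~13]{Lang} apply. They say
that the reductions are ordinary, with the same endomorphism rings, and that
distinct $j$-invariants have distinct reductions. These rings contain no roots
of unity of order $3$ or $4$. Hence $j(P)$ and $j(P)-1728$ are units for all
$P\in\Sigma$.

We first find a primitive $P$ for which $x(P)$ is a unit. The involution $W_6$
sends $[a,b,c]$ to $[6c,-b,a/6]$, so it preserves the primitive points. Suppose
that $P$ is primitive and that neither $x(P)$ nor $72/x(P)$ is a unit. Then
$w:=v(x(P))$ satisfies $0<w<v(72)$, so that $\ell\in\{2,3\}$. If $\ell=2$, then
$w<3$, and the formula for $j$ gives
\[
 v(j(P))\geq12\min(w,2)-8w>0.
\]
If $\ell=3$, then $w<2$, and it gives
\[
 v(j(P))\geq3\min(w,1)+3\min(3w,5)-9w>0.
\]
Both are impossible. We may therefore fix a primitive $P$ with $x(P)$ a unit.

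If $x(P)\equiv-8$, then $Z^3=jY$ gives $2^8=Z(-8)\equiv0$, so $\ell=2$ and
$x(P)\equiv0$, a contradiction. In the same way, $Z(-9)=3^6$ excludes
$x(P)\equiv-9$. Thus $Y(x(P))$ is a unit, and by \eqref{eq:derivative} so is the
value of $dj/dx$ at $P$. It follows that $x(P)$ reduces to a simple root of
$Z^3-j(P)Y$.

Now suppose that $P'\in\Sigma$ and $x(P')\equiv x(P)$. Then
$j(P')\equiv j(P)$, and so $j(P')=j(P)$. Hence $x(P')$ and $x(P)$ are roots of
the same polynomial that reduce to the same simple root. They are therefore
equal, and $P'=P$.
\end{proof}

\subsection{Survival of the pole}

The isolated pole shows that $\Phi_D$ is not a Hecke eigenform modulo $\ell$.

\begin{proposition}\label{prop:survival}
For every integer $\lambda$, we have
$\Phi_D|T_s\not\equiv\lambda\Phi_D\pmod\ell$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hecke}, we have
\[
 \Phi:=\Phi_D|T_s-\lambda\Phi_D=\psi(s)\Phi_{Ds^2}+(\kappa_D(s)-\lambda)\Phi_D.
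\]
Put $\Theta:=q\frac d{dq}$ and
$H(x):=x(x+8)(x+9)\prod_{P'\in\Sigma}(x-x(P'))$. The modular function
$\Phi/(\Theta x)^2$ is a rational function of $x$. Its finite poles have order
at most $2$ and lie among the roots of $H$. Hence there is a polynomial $B$ with
\[
 B(x)=\frac{H(x)^2\,\Phi}{(\Theta x)^2}.
\]
Let $P$ be the point of Lemma~\ref{lem:isolated}. Since $\Phi_D$ is regular
there, \eqref{eq:local} gives
\[
 B(x(P))=\pm\frac{\psi(s)}{Ds^2}\,H'(x(P))^2=\pm\frac sD\,H'(x(P))^2.
\]
This is a unit by Lemma~\ref{lem:isolated}.

Suppose that $\Phi\equiv0\pmod\ell$. Since $\Theta x$ is invertible in
$\Z((q))$, every coefficient in the $q$-expansion of $B(x)$ is $\ell$ times an
algebraic integer. Since $x\in q^{-1}+\Z[[q]]$, descending induction on the
degree shows that the same is true of the coefficients of $B$. Then $B(x(P))$ is
not a unit, a contradiction.
\end{proof}

\section{Dilations and curves of genus at least \texorpdfstring{$2$}{2}}
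\label{sec:dilation}

This section contains the main new estimate. We work in the function fields
$\bF_N\subset\F_\ell((q))$ of \S\ref{subsec:degrees}, where $\ell$ and $N$ are
arbitrary. For a series $u$, write $u_r:=u(q^r)$. The map $u\mapsto u_r$ is an
embedding of $\bF_N$ in $\bF_{Nr}$.

\subsection{An auxiliary curve}

We first show that a modular function and a suitable dilation of it parametrize
a curve of large genus.

\begin{lemma}\label{lem:genus}
If $u\in\bF_N$ is nonconstant, then $\F_\ell(u,u_s)$ has genus at least $2$ for
all sufficiently large primes $s$.
\end{lemma}

\begin{proof}
Write $j$ also for its reduction, put $n:=[\F_\ell(u,j):\F_\ell(u)]$, and let
$s\neq\ell$ be prime. Then $[\F_\ell(u_s,j_s):\F_\ell(u_s)]=n$ as well. Hence
$L:=\F_\ell(u,u_s,j,j_s)$ has degree at most $n^2$ over $K:=\F_\ell(u,u_s)$.

Suppose that $K$ has genus at most $1$. It has a place of degree one, so it
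contains a nonconstant function of degree at most $2$. Thus the gonality of $L$
over $\F_\ell$, that is, the least degree of a nonconstant function, is at most
$2n^2$. Gonality does not increase on passing from a curve to a curve that it
dominates \cite[Proposition~A.1]{Poonen}. The same bound therefore holds for
$\F_\ell(j,j_s)$, which is the function field of $X_0(s)$ over $\F_\ell$ by
Igusa's theorem \cite{Igusa}. It follows that
\[
 \#X_0(s)(\F_{\ell^2})\leq2n^2(\ell^2+1).
\]
On the other hand, Ogg's count of supersingular points \cite{Ogg} (see also
\cite{Poonen}) gives $\#X_0(s)(\F_{\ell^2})\geq(\ell-1)(s+1)/12$. Hence $s$ is
bounded.
\end{proof}

\subsection{Approximation of dilations}

For nonconstant $y\in\bF_N$, put $\deg y:=[\bF_N:\F_\ell(y)]$. Counting zeros in
$\bF_{Nr}$ bounds the order of a nonzero difference $y-u_r$ by $O(r\deg y)$. The
next proposition removes the factor $r$.

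\begin{proposition}\label{prop:dilation}
Let $u\in\bF_N$ be nonzero, with $\ord u>0$. There is a constant $C_0$ such
that, for every prime $r>C_0$ and every nonconstant $y\in\bF_N$, we have
\[
 \ord(y-u_r)\leq C_0\deg y.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:genus}, we may fix a prime $s$ for which $K:=\F_\ell(u,u_s)$
has genus at least $2$. Let $P\in\F_\ell[X_1,X_2]$ be irreducible with
$P(u,u_s)=0$. Put $L:=\bF_{Ns}$, and let $g$ be its genus. None of these depends
on $r$ or $y$. We assume that
\begin{equation}\label{eq:large}
 r>\max\bigl(\ell,\ g,\ [K:\F_\ell(u)]\bigr).
\end{equation}

Put $a:=\ord u$ and $M:=\ord(y-u_r)\in\Z\cup\{\infty\}$. If $M\leq ra$, then
$M\leq\ord y\leq\deg y$, and we are done. So assume that $M>ra$. Then
\begin{equation}\label{eq:order-y}
 \ord y=ra.
\end{equation}
Replacing $q$ by $q^r$ in the equation for $u$ gives $P(u_r,u_{rs})=0$. The
power series $y$ and $y_s$ agree with $u_r$ and $u_{rs}$ modulo $q^M$.
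Therefore,
\[
 w:=P(y,y_s)\in L\qquad\text{satisfies}\qquad\ord w\geq M.
\]

We claim that $w\neq0$. Suppose otherwise. Since $y$ is transcendental and $P$
is irreducible, there is an isomorphism from $K$ to
$K':=\F_\ell(y,y_s)\subset L$ that sends $u$ to $y$. Let $K''$ be the separable
closure of $K'$ in $L$, and consider the tower
\[
 \F_\ell(y)\subset K'\subset K''\subset L.
\]
The first step has degree $[K:\F_\ell(u)]$. The last step is purely inseparable,
so its ramification indices are powers of $\ell$. Moreover, $K''$ has genus $g$,
because $\F_\ell$ is perfect. Since $K'$ has genus at least $2$, the
Riemann--Hurwitz formula gives $[K'':K']\leq g-1$. By \eqref{eq:large}, no
ramification index in any of the three steps is divisible by the prime $r$.
However, \eqref{eq:order-y} says that the place $\ord$ of $L$ has ramification
index $ra$ over $\F_\ell(y)$. This contradiction proves the claim.

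Both $\bF_N$ and its image under $q\mapsto q^s$ have finite index in $L$. As
elements of $L$, the functions $y$ and $y_s$ therefore have degree $O(\deg y)$.
Degrees are subadditive for sums and products, so $w$ also has degree
$O(\deg y)$. The implied constants do not depend on $r$ or $y$. Since $w\neq0$,
its order is at most its degree, and so $M\leq\ord w\ll\deg y$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:split}}
\label{sec:main-proof}

Theorem~\ref{thm:main} is the case $\ell=2$ of Theorem~\ref{thm:split}, with
$c(m)$ equal to the constant $0$ or $1$. To prove Theorem~\ref{thm:split}, we
compare $A_D(sm)$ with $A_D(m)$ for a fixed prime $s$. This treats all residue
classes at once, and it avoids the Eisenstein series of level $6D$ that accounts
for the product in \eqref{eq:OS}.

\subsection{Two different values}

Assume that $D$ is square-free, and let $s\nmid6\ell$ be prime. Define
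\begin{equation}\label{eq:G}
 G_{D,s}:=\Phi_D|U_s-\bigl(\kappa_D(s)+\psi(s)\bigr)\Phi_D
 +\kappa_D(s)\psi(s)\,\Phi_D|V_s\in\cM_4(6s)\cap q\Z[[q]].
\end{equation}
This is the result of applying first $1-\kappa_D(s)V_s$ and then $U_s-\psi(s)$
to $\Phi_D$. By Proposition~\ref{prop:lambert} and \eqref{eq:UV}, we have
\begin{equation}\label{eq:G-lambert}
 G_{D,s}=\cL\bigl(b_{D,s},\kappa_D^{(s)}\bigr),\qquad
 b_{D,s}(m):=\psi(sm)\bigl(A_D(sm)-A_D(m)\bigr).
\end{equation}
Note that $\psi(sm)\not\equiv0\pmod\ell$ exactly when $(m,6\ell)=1$. We may also
write
\begin{equation}\label{eq:G-hecke}
 G_{D,s}=\Bigl(\Phi_D|T_s-\bigl(\kappa_D(s)+\psi(s)\bigr)\Phi_D\Bigr)
 +\bigl(\kappa_D(s)\psi(s)-s^3\bigr)\Phi_D|V_s.
\end{equation}
If $G_{D,s}$ vanished modulo $\ell$, then by Lemma~\ref{lem:mazur} so would the
first summand. This contradicts Proposition~\ref{prop:survival}. Therefore,
\begin{equation}\label{eq:nonzero}
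 \overline G_{D,s}\neq0.
\end{equation}

\subsection{The first occurrence}

Keep these assumptions, and put $h:=h(-D)$ and $m_0:=\ord\overline G_{D,s}$. By
\eqref{eq:G-lambert}, we have $(m_0,6\ell)=1$ and
$A_D(sm_0)\not\equiv A_D(m_0)\pmod\ell$. It remains to bound $sm_0$.

The form $\Phi_D$ has $4h$ double poles on $X_0(6)$, so $\delta(\Phi_D)=2h/3$.
By \eqref{eq:G}, the form $G_{D,s}$ is a linear combination of $s+2$ translates
of $\Phi_D$ by elements of $\operatorname{GL}_2^+(\Q)$. Hence
$\delta(G_{D,s})\leq2(s+2)h/3$. Let
$\phi:=(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau))^2=q+\cdots$, which spans
$S_4(\Gamma_0(6))$, and put $u:=(G_{D,s}/\phi)^2$. By \eqref{eq:delta}, we have
\[
 \delta(u)\leq\frac{4(s+2)h+2}{3}.
\]

Let $\cF$ be the subfield of index $4$ in $\cF_{6s}$ fixed by $W_2$ and $W_3$.
These involutions commute with $T_s$ and $V_s$, so \eqref{eq:local} and
\eqref{eq:G-hecke} show that $u\in\cF$. The field $\cF$ also contains the
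Hauptmodul $t+81/t\in q^{-1}+\Z[[q]]$ of $X_0(6)/\langle W_2,W_3\rangle$, where
$t=\bigl(\eta(\tau)\eta(2\tau)/(\eta(3\tau)\eta(6\tau))\bigr)^4$. If $m_0>1$,
then $\overline u$ is nonconstant, and Lemma~\ref{lem:degree} gives
\[
 2(m_0-1)=\ord\overline u\leq\frac{12(s+1)}{4}\,\delta(u)
 \leq4(s+1)(s+2)h+2(s+1).
\]
In all cases, then, $m_0\leq2(s+1)(s+2)h+s+2$. For $\ell\neq5$, we take $s=5$
and obtain $sm_0\leq420h+35$. For $\ell=5$, we take $s=7$ and obtain
$sm_0\leq1008h+63$. This proves Theorem~\ref{thm:split}(2).

\subsection{The number of occurrences}

Now let $D$ be arbitrary, and write $D=D_0f^2$ with $D_0$ square-free. Then
$(f,6\ell)=1$, $D_0\equiv23\pmod{24}$, $\leg{-D_0}{\ell}=1$, and
$A_D(m)=A_{D_0}(fm)$. By Dirichlet's theorem, there is a prime $s\nmid6D\ell$
that is congruent to $1$ modulo the period of $c$. Then $c(sm)=c(m)$ for all
$m$.

By \eqref{eq:nonzero}, Lemma~\ref{lem:multiples} applies to $G_{D_0,s}$. It
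gives a form in $\cM_4(6sf)$ whose reduction is a nonzero Lambert series with
coefficients
\[
 b_{D_0,s}(fm)=\psi(sfm)\bigl(A_D(sm)-A_D(m)\bigr)\pmod\ell.
\]
By Theorem~\ref{thm:general}, there are $\gg\sqrt X/\log X$ integers $m\leq X/s$
with $(m,6\ell)=1$ and $A_D(sm)\not\equiv A_D(m)\pmod\ell$. For each of them, at
least one $m'\in\{m,sm\}$ satisfies $A_D(m')\not\equiv c(m')\pmod\ell$. Each
$m'$ arises at most twice. This proves Theorem~\ref{thm:split}(1). \qed

\section{Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:general}}
\label{sec:general-proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $k$ be the weight of $F$. By hypothesis, $\overline F\neq0$ and
$a:=\ord\overline F\geq1$. The series
\[
 u:=\overline F(q^2)/\overline F(q)
\]
is the reduction of $F(2\tau)/F(\tau)$. It therefore lies in $\bF_{2N}$, and it
has order $a>0$. Let $C_0$ be the constant of Proposition~\ref{prop:dilation}
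for $u$ at level $2N$.

Let $r>C_0$ be a prime not dividing $N\ell$. Lift $\kappa(r)$ to an integer, and
put
\[
 G:=r^{1-k}\bigl(F|T_r-\kappa(r)F\bigr)\in\cM_k(N).
\]
This is a linear combination of $r+2$ translates of $F$, so
$\delta(G)\leq(r+2)\delta(F)$. By \eqref{eq:UV}, we have
\[
 \overline G=\overline F(q^r)+r^{1-k}\cL\bigl(b(r\,\cdot),\kappa^{(r)}\bigr).
\]
Suppose that $M>ra$ is an integer and that $b(rd)=0$ for all $d<M$. Then
$\overline G=\overline F(q^r)\bigl(1+O(q^{M-ra})\bigr)$. In particular,
$\overline G\neq0$, and
\[
 y:=\overline G(q^2)/\overline G(q)=u_r\bigl(1+O(q^{M-ra})\bigr)=u_r+O(q^M)
\]
is a nonconstant element of $\bF_{2N}$. It is the reduction of
$G(2\tau)/G(\tau)$. Hence Lemma~\ref{lem:degree} and \eqref{eq:delta} give
\[
 \deg y\leq[\SL_2(\Z):\Gamma_0(2N)]\Bigl(2\delta(G)+\frac k{12}\Bigr)\leq C_1r,
\]
where $C_1$ depends only on $F$ and $N$. Proposition~\ref{prop:dilation} now
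gives $M\leq C_0C_1r$. It follows that $b(rd)\neq0$ for some
$d\leq\max(a,C_0C_1)\,r$. This proves the first assertion, with
$C:=\max(a,C_0,C_0C_1,N\ell)$.

For large $X$, put $R:=\sqrt{X/C}$. Each prime $r\in(R/2,R]$ divides an integer
$m\leq X$ with $b(m)\neq0$. Once $(R/2)^3>X$, no such $m$ is divisible by three
of these primes. There are $\gg R/\log R$ primes in the interval, and the second
assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Let $F$ and $E$ be the two forms, and let $\kappa$ be the indicator function of
the integers prime to $D$. Modulo $2$, we have
\[
 F\equiv\cL(b_{\mathrm{odd}},\kappa),\qquad
 F-E\equiv\cL(b_{\mathrm{even}},\kappa),
\]
where $b_{\mathrm{odd}}$ and $b_{\mathrm{even}}$ are the indicator functions of
the $m$ prime to $N$ for which $B(m)$ is odd and even, respectively.
Theorem~\ref{thm:general} applies to each of these that is not identically zero.
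\end{proof}

\end{document}
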